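\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\def\K{{\mathbb K}}
\def\F{{\bf F}}
\def\W{{\bf W}}
\def\cW{{\mathcal W}}
\def\FQSym{{\bf FQSym}}
\def\WQSym{{\bf WQSym}}
\def\mPBT{{}^m{\bf PBT}}
\def\mFQSym{{}^m{\bf FQSym}}
\def\ins{\triangleleft}
\def\Tor{\operatorname{Tor}}
\def\lw{\operatorname{lw}}
\def\gr{\operatorname{gr}}
\def\pack{\operatorname{pack}}

\begin{document}
\title{Free $m$-dendriform algebras of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novelli split the product of the Hopf algebra of $m$-permutations into
$m\!+\!1$ operations, and proved that the word $1^m$ generates a free
$m$-dendriform algebra. We show that the whole algebra of $m$-permutations is
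free, over any field and on an explicit set of words. So are its subalgebras
defined by monoid congruences, and the subalgebra generated by any nonzero
element.

We then consider arbitrary Hopf subalgebras closed under the $m\!+\!1$
operations. They are all free if and only if $m\leq2$. For every $m$, their
operadic homology vanishes above degree $\lceil m/2\rceil$, and this bound is
attained. The case $m=1$ implies that subalgebras of free brace algebras are
free in characteristic zero.
\end{abstract}

\maketitle
\footnotesize
\tableofcontents
\normalsize

\section{Introduction}

There are two classical freeness theorems about the dendriform structure of
$\FQSym$, the Hopf algebra of permutations. Loday and Ronco~\cite{LR} showed
that the permutation of size one generates a free dendriform algebra, and
Foissy~\cite{Foi} later showed that $\FQSym$ itself is free.
Novelli~\cite{Nov} found the $m$-analogue of the first one. He split the
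product of the algebra $\mFQSym$ of $m$-permutations~\cite{NT} into $m+1$
operations, called $m$-dendriform the resulting structure, and proved that
the subalgebra $\mPBT$ generated by $\F_{1^m}$ is free, with the Fuss-Catalan
numbers as dimensions.

\medskip
This subalgebra is a very small part of $\mFQSym$, and one may ask how far
freeness extends. Our first answer is Theorem~\ref{th-words}: \emph{the whole
of $\mFQSym$ is a free $m$-dendriform algebra}, on an explicit subset of its
natural basis. The same holds for every subalgebra defined by a monoid
congruence, and for the subalgebra generated by \emph{any} nonzero element.

These examples suggest a statement in the style of Nielsen and Schreier. It
cannot hold for all subalgebras (Note~\ref{note-nohopf}), so the natural
candidates are the Hopf subalgebras closed under the $m+1$ operations.
Theorem~\ref{th-hopf} settles this question: \emph{they are all free if and
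only if $m\leq 2$}. It also gives the exact replacement for larger $m$. In the
operadic homology of a graded algebra, $H_1$ counts the generators, $H_2$ the
relations, and so on. We prove that every such Hopf subalgebra $B$ satisfies
\begin{equation}
H_n(B)=0\qquad\text{for all } n>\lceil m/2\rceil,
\end{equation}
and that this range is optimal for each $m$. The main tool is the observation
that Novelli's relations express the associativity of a single product on
polynomials of degree at most~$m$.

\medskip
Let us say what we owe to earlier work. For $m=1$, the freeness of $\FQSym$
and of $\WQSym$ follows from Foissy's rigidity theorem~\cite{Foi,NTtri}, and
Vong~\cite{Vo1,Vo2} gave combinatorial proofs of results of this kind. Our
Section~\ref{sec-words} is in the same spirit. The set operations used there
satisfy the relations of Giraudo's Fuss-Catalan operad~\cite{Gir}, and our
stability condition is modelled on Sch\"utzenberger's criterion for free
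submonoids (see~\cite[Chap.~1]{Lot}). L\'opez, Pr\'eville-Ratelle and
Ronco~\cite{LPR} obtained freeness results for a different operad with the same
dimensions. The use of the Milnor-Moore freeness theorem in
Lemma~\ref{lem-hered} is classical, and a homological approach to the
Nielsen-Schreier property of operads is developed by Dotsenko and
Umirbaev~\cite{DU}. Finally, our consequence for brace algebras was known for
subalgebras with two generators~\cite{LMZ}; see Note~\ref{note-lmz}.

\bigskip
The paper goes as follows. After collecting the definitions and the standard
facts that we need, we attach an associative algebra to each $m$-dendriform
algebra and use it to describe the homology. We then prove the freeness of the
algebras of words by means of leading terms. The last section deals with Hopf
subalgebras: first the upper bound, then an example reaching it.

\section{Background and notations}

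Throughout, $m\geq1$ is an integer and $\K$ is a field of any characteristic.

\subsection{Words}

Our letters are the positive integers. For a word $w$, we write $|w|$ for its
length, $\max w$ for its greatest letter, $w[p]$ for the word obtained by
adding $p$ to each letter, and $w_{\geq r}$ for the subword of the letters
that are at least $r$. A word is \emph{packed} if it uses all the letters from
$1$ to $\max w$, and $\pack(w)$ is the packed word obtained from $w$ by an
increasing relabelling.

Let $\cW$ be the set of nonempty packed words in which each letter occurs at
least $m$ times. A \emph{$k$-permutation} is a nonempty packed word in which
each letter occurs exactly $k$ times.

A position $i$ is a \emph{right-to-left minimum} of $w$, or simply a
\emph{minimum}, if $w_j\geq w_i$ for all $j>i$. Minima are numbered from the
right, so that the first one is the last position. Each occurrence of the
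smallest letter is a minimum. Hence a word of $\cW$ has at least $m$ minima.

\subsection{$m$-dendriform algebras}

We write $\circ_0$ and $\circ_m$ for the operations $\prec$ and $\succ$
of~\cite{Nov}, and we set
\begin{equation}
\succ_i\ =\ \circ_i+\circ_{i+1}+\dots+\circ_m,\qquad *\ =\ \succ_0 .
\end{equation}
The seven families of relations of~\cite[Sec.~4.1]{Nov} then merge into three.
An \emph{$m$-dendriform algebra} is a vector space with bilinear operations
$\circ_0,\dots,\circ_m$ such that
\begin{align}
\label{R1}
(a\circ_0 b)\circ_i c &= a\circ_i(b\succ_i c) && (0\leq i<m),\\
\label{R2}
(a\circ_k b)\circ_i c &= a\circ_{k+i}(b\circ_i c)
   && (k\geq1,\ i\geq0,\ k+i<m),\\
\label{R3}
(a\succ_{m-i} b)\circ_i c &= a\circ_m(b\circ_i c) && (0\leq i\leq m).
\end{align}
The product $*$ is associative, and we denote by $A^+=\K\oplus A$ the
corresponding unital algebra. Graded $m$-dendriform algebras are always
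concentrated in positive degrees.

A \emph{graded $m$-dendriform bialgebra} is a graded $m$-dendriform algebra
$A$ with a coproduct $\Delta(a)=\sum a'\otimes a''$ making $A^+$ a graded
bialgebra, and such that
\begin{equation}
\label{compat}
\Delta(a\circ_i b)=(a\circ_i b)\otimes1+\sum (a'*b')\otimes(a''\circ_i b'')
\qquad(a,b\in A).
\end{equation}
Here, $a\circ_01=a=1\circ_m a$ for $a\in A$, and all the other products
$\circ_i$ involving $1$ are zero. By a \emph{Hopf subalgebra} of $A$, we mean
a subspace $B$, graded or not, which is closed under all the $\circ_i$ and
satisfies $\Delta(B^+)\subset B^+\otimes B^+$.

By~\eqref{compat}, a subalgebra generated by primitive elements is a Hopf
subalgebra, and the primitive elements are closed under $\circ_i$ for $0<i<m$.

\subsection{The algebra $\mFQSym$ and a larger algebra}
\label{sec-W}

Let $\W$ be the vector space with basis $(\F_w)_{w\in\cW}$, graded by length.
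For $u,v\in\cW$, the \emph{type} of a shuffle of $u$ and $v[\max u]$ is the
number of minima of $v$ that it places after the last letter of $u$.
Following~\cite{Nov}, $\F_u\circ_i\F_v$ is the sum of the $\F_z$ over the
shuffles $z$ of type $i$ if $i<m$, and of type at least $m$ if $i=m$.

The relations hold on $\W$ for the same reason as on $m$-permutations. Consider
a shifted shuffle of three words $u,v,w$. Let $\alpha$ be the number of minima
of $v$ after the end of $u$, and let $\beta$ and $\gamma$ be the numbers of
minima of $w$ after the end of $v$ and of $u$ respectively. The pairs (inner
type, outer type) of the two bracketings are
\begin{equation}
\begin{array}{c|cc}
 & (uv)w & u(vw)\\ \hline
\alpha=0\ \ (\text{so }\gamma\leq\beta) & (0,\gamma) & (\beta,\gamma)\\
\alpha\geq1 & (\alpha,\beta) & (\beta,\alpha+\beta)
\end{array}
\end{equation}
so that both sides of each of~\eqref{R1}--\eqref{R3} select the same shuffles.

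The space $\W^+$ is a sub-bialgebra of the dual of $\WQSym$ (see~\cite{NT}).
Its coproduct is
\begin{equation}
\Delta\F_w=\sum\F_{\pack(w')}\otimes\F_{\pack(w'')},
\end{equation}
the sum being over the factorizations $w=w'w''$ where $w'$ and $w''$ have no
common letter. Such a factorization of a shuffle of $u$ and $v[\max u]$
induces factorizations $u=u'u''$ and $v=v'v''$. If both $u''$ and $v''$ are
nonempty, the shuffle has the same type as its right factor. If only $v''$ is
empty, its type is $0$. If only $u''$ is empty, its type is at least $m$, since
$\pack(v'')\in\cW$. This proves~\eqref{compat}.

For $k\geq m$, the $k$-permutations span a Hopf subalgebra ${}^k\FQSym$ of
$\W$. The subalgebra generated by $\F_{1^m}$ is denoted by $\mPBT$. Note that
we take all these algebras without their unit.

\subsection{Graded modules}

Let $R=\K\oplus\overline R$ be a connected graded associative algebra. Modules
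are nonnegatively graded, and are left modules unless otherwise stated. There
may be a second grading by nonnegative integers, the \emph{weight}, which all
submodules and maps then respect. We shall use the following standard facts
(see~\cite[Chap.~1]{PP} for the first two).

\begin{itemize}
\item[(F1)] If $V$ is a graded complement of $\overline RN$ in a module $N$,
then $V\simeq\Tor_0^R(\K,N)$, and the \emph{minimal cover} $R\otimes V\to N$
is onto. It is bijective when $N$ is free.
\item[(F2)] If $R=T/I$, where $T$ is the free associative algebra on a minimal
set of homogeneous generators of $R$, then
$\Tor_2^R(\K,\K)\simeq I/(\overline TI+I\overline T)$. In particular, $R$ is
free if this space vanishes. Over a free associative algebra, submodules of
free modules are free.
\item[(F3)] A connected graded Hopf algebra is free as a left module, and as a
right module, over each of its graded sub-bialgebras~\cite[Thm.~4.4]{MM}.
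\item[(F4)] Over a connected graded Hopf algebra, the tensor product of two
modules is free as soon as one of them is free. This comes from the bijection
$h\otimes y\mapsto\sum h'\otimes h''y$ of $R\otimes N$, for the coproduct and
for its opposite.
\end{itemize}

We also need the fundamental theorem of Hopf modules~\cite[Thm.~1.9.4]{Mon},
which we state for the opposite coproduct.

\begin{itemize}
\item[(F5)] Let $R$ be a sub-bialgebra, graded or not, of a connected graded
bialgebra. Let $M$ be a right $R$-module with a left coaction $\rho$ such that
$\rho(yh)=\rho(y)\Delta(h)$, and let $P=\{y\mid\rho(y)=1\otimes y\}$. Then the
action $P\otimes R\to M$ is bijective.
\end{itemize}

\section{From $m+1$ operations to one product}

\subsection{The algebra $\Lambda(A)$}

Let $A$ be a vector space with bilinear operations $\circ_0,\dots,\circ_m$. Set
\begin{equation}
\Lambda(A)=\K\oplus A\oplus At\oplus\dots\oplus At^m,
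\end{equation}
the exponent of $t$ being the weight. We give it the unital product defined,
for $a,b\in A$ and $k+i\leq m$, by
\begin{equation}
\label{prodL}
(at^k)(bt^i)=
\begin{cases}
(a\circ_i b)\,t^{k+i} & \text{if } k\geq1,\\
(a\succ_i b)\,t^{i}   & \text{if } k=0,
\end{cases}
\end{equation}
and by $(at^k)(bt^i)=0$ if $k+i>m$.

\begin{proposition}
\label{prop-assoc}
The space $A$ is an $m$-dendriform algebra if and only if $\Lambda(A)$ is
associative.
\end{proposition}

\begin{proof}
Consider the associativity of $at^l$, $bt^k$, $ct^i$, where $l+k+i\leq m$. If
$l\geq1$, it is~\eqref{R1} for $k=0$ and~\eqref{R2} for $k\geq1$. If $l=0$, it
reads
\begin{align}
\label{R4}
(a\succ_k b)\circ_i c&=a\succ_{k+i}(b\circ_i c) &&\text{for } k\geq1,\\
\label{R5}
(a*b)\succ_i c&=a\succ_i(b\succ_i c) &&\text{for } k=0.
\end{align}
When $k+i=m$, these are the relations~\eqref{R3}. So associativity implies all
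the $m$-dendriform relations.

Conversely, \eqref{R4} is the sum of~\eqref{R3} and of the
relations~\eqref{R2} with first index $k,\dots,m-i-1$. For $i<m$,
adding~\eqref{R1} to the case $k=1$ of~\eqref{R4} gives
\begin{equation}
(a*b)\circ_i c=a\circ_i(b\succ_i c)+a\succ_{i+1}(b\circ_i c).
\end{equation}
This is the difference between the cases $i$ and $i+1$ of~\eqref{R5}, which
thus follows by descending induction from the case $i=m$.
\end{proof}

For $m=1$, this is the familiar description of a dendriform algebra as a
bimodule over its own associative algebra.

\subsection{Homology}

For an $m$-dendriform algebra $A$ and $n\geq1$, let $H_n(A)$ be the homology of
the complex
\begin{equation}
C_n(A)=\bigoplus_{j_1+\dots+j_n=m}At^{j_1}\otimes\dots\otimes At^{j_n},
\qquad
\partial=\sum_{r=1}^{n-1}(-1)^{r-1}\partial_r,
\end{equation}
where the $j_r$ are nonnegative and $\partial_r$ multiplies the factors $r$ and
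$r+1$. This is the part of weight $m$ of the reduced bar complex of
$\Lambda(A)$. Thus $H_n(A)$ is the part of weight $m$ of
$\Tor_n^{\Lambda(A)}(\K,\K)$. In particular, $H_1(A)=A/A^2$, where
$A^2=\sum_iA\circ_iA$.

Observe on the bar complex that the part of weight at most $m$ of
$\Tor^R(\K,N)$ only depends on the parts of weight at most $m$ of $R$ and $N$.

\begin{note}
Although no proof below depends on it, $C(A)$ is the chain complex given by
Koszul duality~\cite[Sec.~12.1]{LV}. Indeed, take a binary tree with $n$
leaves whose internal nodes are labelled in $\{0,\dots,m\}$, and give a row of
$m$ tokens to its root. Let a node labelled $j$ pass its $j$ rightmost tokens
(all of them if it has fewer) to its right child, and the others to its left
child. The leaves then display a weak composition of $m$, and all weak
compositions arise in this way.

Each of~\eqref{R1}--\eqref{R3} involves exactly the trees with three leaves
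having a given composition, and the dual operad $m$-Dias identifies these
trees. Removing some leftmost tokens does not change the routes of the others,
so the composition of any tree is invariant under these identifications. As
$m$-Dias has dimension $\binom{n+m-1}{n-1}$ in arity $n$~\cite{Nov}, the weak
compositions index its basis. Finally, \eqref{prodL} is the sum of the
$\circ_j$ that split $k+i$ tokens into $(k,i)$, so that $\partial$ is the
operadic differential.
\end{note}

The next statement is the usual homological criterion for freeness. Its
converse is contained in Proposition~\ref{prop-freeL}.

\begin{proposition}
\label{prop-H2}
Let $A$ be a graded $m$-dendriform algebra with $H_2(A)=0$. Then $A$ is freely
generated by any homogeneous basis $X$ of a graded complement of $A^2$.
\end{proposition}

\begin{proof}
Let $D$ be the free algebra on $X$. The graded morphism $\phi:D\to A$ is onto.
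Assume that its kernel contains a nonzero homogeneous element $z$, and take
its degree $d$ minimal. In degree $d$, the map $C_n(D)\to C_n(A)$ is then
bijective for $n\geq2$. By the choice of $X$, we have $z\in D^2$, so that
$zt^m=\partial c$ with $c\in C_2(D)$ of degree $d$. Now $\phi(c)$ is a cycle,
hence a boundary. So $c$ is a boundary and $z=0$, a contradiction.
\end{proof}

\section{Free algebras of words}
\label{sec-words}

We proceed in three steps:
\begin{itemize}
\item order $\cW$ so that the greatest word of a product is obtained by
inserting one word as a block into the other,
\item compare two decompositions of a word as such an insertion,
\item deduce a criterion under which a spanning family of monomials has
distinct greatest words.
\end{itemize}

\subsection{Leading words}

Let $u,v\in\cW$, $p=\max u$ and $0\leq i\leq m$. Write $v=v'v''$, where $v''$
starts at the $i$-th minimum of $v$, and is empty if $i=0$. Define
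\begin{equation}
u\ins_i v=v'[p]\cdot u\cdot v''[p].
\end{equation}
For example, with $m=2$,
\begin{equation}
11\ins_0 2112=322311,\quad 11\ins_1 2112=322113,\quad 11\ins_2 2112=321123.
\end{equation}

The lexicographic order is not compatible with these operations, and we use
another one. With $w\in\cW$ of greatest letter $n$, associate the sequence
\begin{equation}
(|w|,\ n,\ w_{\geq n},\ w_{\geq n-1},\ \dots,\ w_{\geq1}).
\end{equation}
We order $\cW$ by comparing these sequences at their first difference, the
subwords being compared by length and then lexicographically. This is a total
order in which each word has finitely many predecessors. The \emph{leading
word} $\lw(f)$ of a nonzero $f\in\W$ is the greatest word occurring in it.

\begin{lemma}
\label{lem-lw}
If $f,g\in\W$ are nonzero, so are $f\circ_ig$ and $f\succ_ig$, and both have
leading word $\lw(f)\ins_i\lw(g)$.
\end{lemma}

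\begin{proof}
The word $u\ins_iv$ is a shuffle of type exactly $i$. Let $z$ be any shuffle of
$u$ and $v[p]$ of type at least $i$. For $r>p$, we have
$z_{\geq r}=v[p]_{\geq r}$. For $r\leq p$, the word $z_{\geq r}$ is a shuffle
of $u_{\geq r}$ and $v'[p]$, followed by $v''[p]$. It is therefore
lexicographically at most
\begin{equation}
(u\ins_iv)_{\geq r}=v'[p]\cdot u_{\geq r}\cdot v''[p].
\end{equation}
Hence $z\leq u\ins_iv$. Since lengths and greatest letters add up, the same
formulas show that $u\ins_iv$ is strictly increasing in $u$ and in $v$. The
lemma follows by bilinearity.
\end{proof}

Taking leading words in~\eqref{R4} and~\eqref{R5}, we get
\begin{equation}
\label{setrel}
(u\ins_kv)\ins_jw=u\ins_{k+j}(v\ins_jw)\qquad(k+j\leq m).
\end{equation}

\subsection{Comparing two decompositions}

\begin{lemma}
\label{lem-levi}
Assume that $u\ins_ix=y\ins_jw$. If $|u|=|y|$, then $(u,i,x)=(y,j,w)$. If
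$|u|<|y|$, then $i\geq j$ and there is a word $v\in\cW$ such that
\begin{equation}
y=u\ins_{i-j}v\qquad\text{and}\qquad x=v\ins_jw.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be the common word. Then $u$ is a factor of $z$ consisting of its $|u|$
smallest letters. Exactly $i$ minima of $z$ lie to the right of this factor,
and the position following it, if any, is one of them. The same holds for $y$
and $j$. This proves the first claim.

If $|u|<|y|$, we have $y=aub$. Let $v=\pack(ab)$, which is in $\cW$. The
letters of $z$ following $y$ are greater than those of $y$, so a position of
$b$ is a minimum of $z$ if and only if it is a minimum of $ab$. Thus $b$
contains $i-j$ minima of $ab$, and begins with one of them unless it is empty.
This means that $y=u\ins_{i-j}v$. By~\eqref{setrel}, we get
$z=u\ins_i(v\ins_jw)$, whence $x=v\ins_jw$.
\end{proof}

Let us say that $L\subset\cW$ is \emph{stable} if it is closed under all the
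$\ins_i$ and if, for all $v\in\cW$ and $k+j\leq m$,
\begin{equation}
u,\ w,\ u\ins_kv,\ v\ins_jw\in L\quad\Longrightarrow\quad v\in L.
\end{equation}
In that case, the word $v$ of Lemma~\ref{lem-levi} is in $L$ whenever
$u,x,y,w$ are. A word of $L$ is \emph{irreducible in $L$} if it is not of the
form $u\ins_iv$ with $u,v\in L$.

\subsection{Normal monomials}

A monomial in the operations $\circ_i$ is \emph{normal} if it has no
subexpression $a\circ_i(b\circ_jc)$ with $i\geq j$. So the normal monomials are
the expressions
\begin{equation}
\label{normal}
a_0\circ_0(a_1\circ_1(\cdots(a_m\circ_m g)\cdots)),
\end{equation}
where $g$ is a generator, and each $a_i$ is either normal or omitted together
with its operation.

\begin{lemma}
\label{lem-span}
A free $m$-dendriform algebra is spanned by its normal monomials.
\end{lemma}

\begin{proof}
Rewrite $a\circ_i(b\circ_jc)$ by~\eqref{R1} if $j=i<m$, by~\eqref{R2} if
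$j<i<m$, and by~\eqref{R3} if $i=m$. In each resulting monomial, either the
brackets have moved to the left, which decreases the sum of the sizes of all
right operands, or the brackets are unchanged and one index has increased. So
the process ends.
\end{proof}

\begin{proposition}
\label{prop-stable}
Let $L$ be stable. For each word $g$ irreducible in $L$, let $f_g\in\W$ have
leading word $g$. Then the $f_g$ freely generate a subalgebra of $\W$, the
normal monomials in the $f_g$ form a basis of it, and its set of leading words
is $L$.

Consequently, a subalgebra of $\W$ whose set of leading words is stable is
free.
\end{proposition}

\begin{proof}
In this proof, all decompositions $z=u\ins_ix$ have $u,x\in L$. Let $r(z)$ be
the least index $i$ of a decomposition of $z$, with $r(z)=\infty$ if $z$ is
irreducible. We claim that a reducible $z$ has exactly one decomposition
$u\ins_ix$ with $r(x)>i$, and that its index is $r(z)$.

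Take $z=y\ins_jw$ with $y$ as long as possible. By Lemma~\ref{lem-levi}, we
have $j=r(z)$. If we had $w=v\ins_lw'$ with $l\leq j$, then
$z=(y\ins_{j-l}v)\ins_lw'$ would contradict the choice of $y$. So $r(w)>j$.
For any other decomposition $u\ins_ix$, Lemma~\ref{lem-levi} and stability
give $x=v\ins_jw$ with $v\in L$ and $j\leq i$, so that $r(x)\leq i$. This
proves the claim.

Now evaluate the monomials in the irreducible words by reading $\ins_i$ for
$\circ_i$. By the claim and induction on the length, each $z\in L$ is the value
of exactly one normal monomial, whose outermost index is $r(z)$ when $z$ is
reducible. By Lemma~\ref{lem-lw}, the normal monomials in the $f_g$ thus have
distinct leading words, which run over $L$. They are linearly independent, and
Lemma~\ref{lem-span} gives the first assertion.

If $L$ is the set of leading words of a subalgebra $B$, choose the $f_g$ in
$B$. They generate a subspace of $B$ with the same leading words as $B$, hence
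equal to $B$.
\end{proof}

\subsection{The freeness theorem}

By definition, a word $z$ is reducible in $\cW$ when, for some
$1\leq p<\max z$, the letters at most $p$ form a factor of $z$, and the suffix
following this factor either is empty, or begins with its smallest letter and
has at most $m$ minima.

\begin{theorem}
\label{th-words}
Let $m\geq1$ and let $\K$ be any field.
\begin{enumerate}
\item[(a)] The $m$-dendriform algebra $\mFQSym$ is freely generated by the
$\F_z$, where $z$ runs over the $m$-permutations irreducible in $\cW$. The
corresponding statement holds for $\W$, and for ${}^k\FQSym$ whenever $k\geq m$.
\item[(b)] Let $\equiv$ be a congruence on the free monoid such that congruent
words are rearrangements of each other. If the sums of the $\F_w$ over the
classes of $m$-permutations span an $m$-dendriform subalgebra, then this
subalgebra is free.
\item[(c)] Any nonzero element of $\W$ freely generates an $m$-dendriform
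subalgebra. So does any linearly independent family of homogeneous elements of
the same degree.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case, we apply Proposition~\ref{prop-stable}.

(a) The set $\cW$ is stable. So is the set of $k$-permutations, since
$u\ins_iv$ is a $k$-permutation if and only if both $u$ and $v$ are.

(b) The set $L$ of leading words consists of the greatest words of the classes.
It is closed under the $\ins_i$ by Lemma~\ref{lem-lw}. Assume that
$v\ins_jw\in L$, so that $v$ is an $m$-permutation. If $v\equiv\tilde v$ with
$\tilde v>v$, then replacing the factor $v$ by $\tilde v$ gives a word
$\tilde v\ins_jw$ congruent to $v\ins_jw$ and greater than it, which is
impossible. So $v\in L$, and $L$ is stable.

(c) After an invertible linear change, the given elements have distinct leading
words of the same length $\ell$. Let $L$ be the closure of these words under
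the $\ins_i$. They are exactly the irreducible words of $L$, and all lengths in
$L$ are multiples of $\ell$. To get stability, it is then enough to prove that
if $z=v\ins_jw\in L$ and $\ell$ divides $|v|$, then $v,w\in L$.

We use induction on $|z|$. As $|z|>\ell$, we have $z=a\ins_ib$ with $a,b\in L$,
and we apply Lemma~\ref{lem-levi}. If $|a|=|v|$, we are done. If $|a|<|v|$,
then $v=a\ins_{i-j}c$ and $b=c\ins_jw$. By induction $c,w\in L$, and so
$v\in L$. If $|a|>|v|$, then $a=v\ins_{j-i}c$ and $w=c\ins_ib$. By induction
$v,c\in L$, and so $w\in L$.
\end{proof}

By~\eqref{normal}, the Hilbert series $h$ of $A^+$, for a graded free algebra
$A$, and the series $g$ of its generators are related by
\begin{equation}
h=1+g\,h^{m+1}.
\end{equation}
Let $q$ count the distinct letters. For $g=q$, this is the equation of the
Fuss-Catalan numbers, so that Novelli's freeness theorem is the case of the
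element $\F_{1^m}$ in~(c). For ${}^2\FQSym$, we find
\begin{equation}
g=q+3q^2+60q^3+1970q^4+97083q^5+\cdots,
\end{equation}
the first generators being indexed by $11$, $1212$, $1221$ and $2121$.

\begin{note}
The hypothesis of (b) holds whenever $\equiv$ refines the sylvester congruence
and the class sums span a subalgebra for $*$. Indeed, the type of a shuffle of
$u$ and $v[p]$ is the number of its minima carrying a letter greater than $p$.
This number is unchanged by a sylvester move $ac\cdots b\equiv ca\cdots b$,
where $a\leq b<c$, hence is constant on classes. In particular, the
metasylvester algebra of~\cite{NT}, based on decreasing $(m\!+\!1)$-ary trees,
is a free $m$-dendriform algebra.
\end{note}

\begin{note}
The range $k\geq m$ in (a) is the largest possible. For $k<m$, the operations of
Section~\ref{sec-W} still make ${}^k\FQSym$ an $m$-dendriform algebra, but
$\F_{1^k}\circ_m\F_{1^k}=0$. By (c) and Lemma~\ref{lem-lw}, a product of
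nonzero elements of a free algebra never vanishes.
\end{note}

\subsection{The algebra $\Lambda(A)$ when $A$ is free}

\begin{proposition}
\label{prop-freeL}
Let $A$ be a free $m$-dendriform algebra and $n\geq2$. Then
$\Tor_n^{\Lambda(A)}(\K,\K)$ vanishes in all weights at most $m$. In
particular, $H_n(A)=0$.
\end{proposition}

\begin{proof}
A chain involves finitely many generators, so we may assume that $A$ is
finitely generated. By the proof of Theorem~\ref{th-words}(c), we may then
assume that $A$ is a subalgebra of $\W$ with a stable set $L$ of leading words.
Consider the symbols $zt^s$, with $z\in L$ and $0\leq s\leq m$, and the partial
product $(ut^k)(vt^i)=(u\ins_iv)t^{k+i}$, which is associative
by~\eqref{setrel}.

If $(ut^{s-i})(xt^i)=(yt^{s-j})(wt^j)$ with $|u|<|y|$, then
Lemma~\ref{lem-levi} and stability give $yt^{s-j}=(ut^{s-i})(vt^{i-j})$ with
$v\in L$. So a decomposable symbol has only one factorization in two factors
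with the first one indecomposable. Each symbol is therefore a product of
indecomposable symbols in a unique way.

For each indecomposable $zt^s$, choose $f\in A$ with leading word $z$ and form
$ft^s$. By Lemma~\ref{lem-lw}, the products of these elements of total weight
at most $m$ form a basis of $\Lambda(A)$. Hence $\Lambda(A)$ agrees with a free
associative algebra in weights at most $m$.
\end{proof}

\section{Hopf subalgebras}

In this section, $A$ is a graded $m$-dendriform bialgebra which is free as an
$m$-dendriform algebra, for example $\mPBT$, $\mFQSym$ or $\W$. Let $B$ be a
Hopf subalgebra of $A$, assumed to be graded in Section~\ref{sec-upper}.

\subsection{The upper bound}
\label{sec-upper}

By Proposition~\ref{prop-freeL} and (F2), there is a free associative algebra
$T$, on generators homogeneous for the degree and the weight, with a surjective
morphism $T\to\Lambda(A)$ which is bijective in weights at most $m$. Let
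$S\subset T$ be the preimage of $\Lambda(B)$. From now on, subscripts on
algebras and modules denote weights. Thus $T_0=A^+$ and $S_0=B^+$,
\begin{equation}
T_j=At^j\quad\text{and}\quad S_j=Bt^j\qquad(1\leq j\leq m),
\end{equation}
and $S_j=T_j$ for $j>m$. The space $H_n(B)$ is the part of weight $m$ of
$\Tor^S_n(\K,\K)$. Since $T$ is free, the algebra $T_0$ is free, each $T_j$ is
a free left and a free right $T_0$-module, and $T_1$ is a free $T_0$-bimodule.

The idea is that each step of a minimal resolution over $S$ raises the weight
by at least two. This only requires information on the weights $0$ and $1$,
which the coproduct provides.

\subsubsection{Weight zero}

\begin{lemma}
\label{lem-hered}
A graded $S_0$-submodule of a free $T_0$-module is free over $S_0$.
\end{lemma}

\begin{proof}
By (F3), free $T_0$-modules are free over $S_0$. In particular,
$0\to\overline{T_0}\to T_0\to\K\to0$ is a free resolution over $S_0$. So
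$\Tor_2^{S_0}(\K,\K)=0$, and (F2) applies.
\end{proof}

\subsubsection{Weight one}

Let $P$ be the space of primitive elements of $A$, and $Q=P\cap B$. The space
$A$ is a right $T_0$-module through $\circ_0$, and a left comodule through
$\rho(a)=\Delta(a)-a\otimes1$. By~\eqref{compat}, (F5) applies to $A$ and to
$B$, so that $p\otimes h\mapsto p\circ_0h$ defines bijections
\begin{equation}
\label{hopfmod}
P\otimes T_0\simeq A\qquad\text{and}\qquad Q\otimes S_0\simeq B.
\end{equation}
Let $e:A\to P$ be the projection along $A\circ_0A$. It preserves the degree,
and it maps $B$ onto $Q$.

\begin{lemma}
\label{lem-split}
Let $E$ be a free $T_0$-module and $E'$ a graded $S_0$-submodule of $E$. The
natural map
\begin{equation}
S_1\otimes_{S_0}E'\longrightarrow T_1\otimes_{T_0}E
\end{equation}
is a split injection of $S_0$-modules.
\end{lemma}

\begin{proof}
The left action of $T_0$ on $T_1=At$ is $\succ_1$. The projection $e$
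identifies $T_1\otimes_{T_0}\K$ with $P$, on which $T_0$ then acts by
$h\triangleright p=e(h\succ_1p)$. This module is free because $T_1$ is a free
bimodule, and $Q$ is an $S_0$-submodule of it.

For $p\in P$ and $h\in T_0$, Equation~\eqref{compat} gives
\begin{equation}
\rho(p\circ_0h)=\sum h'\otimes(p\circ_0h''),\qquad
\rho(h\succ_1p)=\sum h'\otimes(h''\succ_1p).
\end{equation}
By the first formula and~\eqref{hopfmod}, the map
$h\otimes a\mapsto e(a)\circ_0h$ is a left inverse of $\rho$. Applying it to
the second formula, we get
$h\succ_1p=\sum(h''\triangleright p)\circ_0h'$.
Therefore, \eqref{hopfmod} identifies $T_1\otimes_{T_0}E$ with $P\otimes E$,
endowed with the diagonal action
\begin{equation}
h\,(p\otimes y)=\sum(h''\triangleright p)\otimes h'y,
\end{equation}
and the map of the statement becomes the inclusion
$Q\otimes E'\subset P\otimes E$.

The cokernel is an extension of the $S_0$-modules $P\otimes(E/E')$ and
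$(P/Q)\otimes E'$. By Lemma~\ref{lem-hered}, both $P$ and $E'$ are free over
$S_0$. By (F4) for the opposite coproduct, these two tensor products are free.
So the cokernel is free, and the inclusion splits.
\end{proof}

\subsubsection{Gaining two weights at each step}

\begin{lemma}
\label{lem-two}
Let $N$ be an $S$-submodule of a free $T$-module, vanishing in weights less
than $d$. Then $\Tor_n^S(\K,N)$ vanishes in weights less than $d+2n$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Let $\pi:S\otimes V\to N$ be a minimal cover and let
$\Omega$ be its kernel. Then $\Omega$ is an $S$-submodule of the free
$T$-module $T\otimes V$, and $\Tor^S_n(\K,N)\simeq\Tor^S_{n-1}(\K,\Omega)$ for
$n\geq1$. By induction on $n$, it suffices to prove that $\pi$ is injective in
weights $d$ and $d+1$.

Let $E$ be a free $T$-module containing $N$. Its part of weight at least $d$ is
a submodule, hence is free. So we may assume that $E=T\otimes U$, where $U$
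vanishes in weights less than $d$. Then
\begin{equation}
E_d=T_0\otimes U_d,\qquad
E_{d+1}=(T_1\otimes_{T_0}E_d)\oplus(T_0\otimes U_{d+1}),
\end{equation}
and both are free over $T_0$.

In weight $d$, the map $\pi$ is a minimal cover $S_0\otimes V_d\to N_d$. It is
bijective, since $N_d$ is free by Lemma~\ref{lem-hered}.

In weight $d+1$, the source of $\pi$ is thus
$(S_1\otimes_{S_0}N_d)\oplus(S_0\otimes V_{d+1})$. By Lemma~\ref{lem-split},
the first summand is sent injectively onto a direct summand $S_1N_d$ of
$E_{d+1}$, which is then a direct summand of $N_{d+1}$. So the quotient
$N_{d+1}/S_1N_d$ embeds in $E_{d+1}$, and is free by Lemma~\ref{lem-hered}. The
map $S_0\otimes V_{d+1}\to N_{d+1}/S_1N_d$ is a minimal cover, hence is
bijective. It follows that $\pi$ is bijective in weight $d+1$.
\end{proof}

\subsubsection{Vanishing of the homology}

\begin{proposition}
\label{prop-upper}
If $B$ is a graded Hopf subalgebra of $A$ and $2n-1>m$, then $H_n(B)=0$.
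\end{proposition}

\begin{proof}
The algebra $S$ is a free right $S_0$-module, by~\eqref{hopfmod} in weights at
most $m$ and by (F3) in the other weights. So the left ideal
$S\,\overline{S_0}$ is isomorphic to $S\otimes_{S_0}\overline{S_0}$, which is a
free $S$-module by Lemma~\ref{lem-hered}. Let
$M=\overline S/S\,\overline{S_0}$. As $n\geq2$, we obtain an injection
\begin{equation}
\Tor_n^S(\K,\K)\simeq\Tor_{n-1}^S(\K,\overline S)
\hookrightarrow\Tor_{n-1}^S(\K,M).
\end{equation}

Now $\overline T/T\,\overline{T_0}$ is the free $T$-module on the generators of
$T$ of positive weight. Let $N$ be the image of $M$ in it. Both $M$ and $N$
vanish in weight $0$. In each weight from $1$ to $m$, the map
$M\to\overline T/T\,\overline{T_0}$ is $B/(B\circ_0B)\to A/(A\circ_0A)$, that
is, the inclusion $Q\subset P$. Hence $M$ and $N$ agree in weights at most $m$,
and so do their $\Tor$ spaces. By Lemma~\ref{lem-two} with $d=1$, the space
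$\Tor^S_{n-1}(\K,N)$ vanishes in weights less than $2n-1$, and in particular in
weight $m$.
\end{proof}

\subsection{Removing the grading}
\label{sec-gr}

Let now $B$ be any Hopf subalgebra of $A$, and let $\gr B$ be the span of the
components of top degree of its elements. The operations and the coproduct
preserve the degree, and $\gr$ commutes with tensor products of subspaces. So
$\gr B$ is a graded Hopf subalgebra, and $\gr C_n(B)=C_n(\gr B)$.

Assume that $2n-1>m$. The top component of a cycle of $C_n(B)$ is a cycle of
$C_n(\gr B)$, hence a boundary by Proposition~\ref{prop-upper}. Subtracting the
boundary of a lift, we lower the degree of the cycle. By induction, $H_n(B)=0$.

If $m\leq2$, then $H_2(\gr B)=0$, and $\gr B$ is free by
Proposition~\ref{prop-H2}. By~\eqref{hopfmod}, its homogeneous free generators
can be chosen primitive. Lift them to $B$ and apply $e$, which preserves $B$
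since~\eqref{hopfmod} does not require $B$ to be graded. We get primitive
elements of $B$ whose top components are the chosen generators. The top
components of their normal monomials form a basis of $\gr B$, so these
monomials form a basis of $B$. By Lemma~\ref{lem-span}, $B$ is freely generated
by primitive elements.

\subsection{Reaching the bound}
\label{sec-sharp}

Let $m\geq3$, $x=\F_{1^m}$ and $u=x\circ_1x$. Let $B$ be the subalgebra of
$\mPBT$ generated by
\begin{equation}
u,\qquad u\circ_1x,\qquad x\circ_1u,\qquad (x\circ_1u)\circ_1x.
\end{equation}
These four elements are primitive, so $B$ is a Hopf subalgebra. Let us rescale
the degree so that $x$ has degree $1$. Then $B$ is concentrated in degrees at
least $2$.

Let $2\leq n\leq\lceil m/2\rceil$. In $\Lambda(\mPBT)$, consider the elements
of positive weight
\begin{equation}
X=xt,\qquad U_1=ut^{m-2n+2},\qquad U_2=\dots=U_n=ut,
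\end{equation}
and set
\begin{equation}
\label{cycle}
z=\sum_{\epsilon\in\{0,1\}^{n-1}}(-1)^{|\epsilon|}\,
U_1X^{\epsilon_1}\otimes X^{1-\epsilon_1}U_2X^{\epsilon_2}\otimes\dots\otimes
X^{1-\epsilon_{n-1}}U_n,
\end{equation}
where $|\epsilon|=\sum\epsilon_r$. All the factors are in $\Lambda(B)$ and the
total weight is $m$, so $z\in C_n(B)$. The product of the factors $r$ and $r+1$
does not depend on $\epsilon_r$. Hence $\partial_rz=0$ for all $r$, and $z$ is
a cycle.

The component of $z$ whose factors have degrees $(2,3,\dots,3)$ is the single
term $\epsilon=(0,\dots,0)$, which is nonzero by Lemma~\ref{lem-lw}. But each
term of a boundary has a factor of degree at least $4$. So $H_n(B)\neq0$, and
$B$ is not free by Proposition~\ref{prop-freeL}. For $n=2$, the cycle $z$
corresponds to the relation $(u\circ_1x)\circ_1u=u\circ_2(x\circ_1u)$.

\begin{note}
\label{note-nohopf}
For subalgebras that are not Hopf subalgebras, there is no bound at all,
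whatever $m\geq1$ is. Let $B$ be the part of $\mPBT$ of degree at least $2$,
and let $u=x*x$. Taking $X=x$, $U_1=ut^m$ and $U_2=\dots=U_n=u$
in~\eqref{cycle} shows that $H_n(B)\neq0$ for all $n$.

Nor does Theorem~\ref{th-words}(c) extend to two arbitrary elements. If $B$ is
generated by $u$ and $v=x*x*x$, then $u\otimes v-v\otimes u$ is a cycle of
weight $0$ in the bar complex of $\Lambda(B)$. Its degree is $5$, so it is not
a boundary, and $B$ is not free by Proposition~\ref{prop-freeL}.
\end{note}

\subsection{Conclusion}

The inequality $2n-1>m$ is equivalent to $n>\lceil m/2\rceil$, and $H_1$ of a
nonzero graded algebra is nonzero. So Sections~\ref{sec-upper}
to~\ref{sec-sharp} prove the following.

\begin{theorem}
\label{th-hopf}
Over any field, let $A$ be $\mFQSym$, or more generally a graded $m$-dendriform
bialgebra which is free as an $m$-dendriform algebra.
\begin{enumerate}
\item[(a)] Every Hopf subalgebra $B$ of $A$, graded or not, satisfies
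$H_n(B)=0$ for all $n>\lceil m/2\rceil$.
\item[(b)] If $m\leq2$, every Hopf subalgebra of $A$ is a free $m$-dendriform
algebra, freely generated by primitive elements.
\item[(c)] Both statements are optimal. For each $m$, there is a finitely
generated Hopf subalgebra $B$ of $\mPBT\subset\mFQSym$ such that
$H_n(B)\neq0$ for all $1\leq n\leq\lceil m/2\rceil$. It is not free if
$m\geq3$.
\end{enumerate}
\end{theorem}

Let us finally translate the case $m=1$. In characteristic zero,
Chapoton~\cite{Cha} and Ronco~\cite{Ron} proved that taking primitive elements
is an equivalence between connected (conilpotent) dendriform bialgebras and
brace algebras. It sends the free dendriform algebra on a set of primitive
generators to the free brace algebra on the same set.

\begin{corollary}
\label{cor-brace}
Over a field of characteristic zero, every subalgebra of a free brace algebra
is free.
\end{corollary}

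\begin{proof}
Let $Q$ be a brace subalgebra of the primitive part of a free dendriform
algebra $A$. The inclusion corresponds to a morphism $B\to A$ of connected
dendriform bialgebras, where $B$ has primitive part $Q$. This morphism is
injective on primitive elements, hence injective. By
Theorem~\ref{th-hopf}(b), $B$ is freely generated by primitive elements, so $Q$
is a free brace algebra.
\end{proof}

\begin{note}
\label{note-lmz}
Li, Mo and Zhao proved Corollary~\ref{cor-brace} for subalgebras with two
generators. They also remark in~\cite[Sec.~4]{LMZ} that it fails in general.
That remark is deduced from an earlier claim that free pre-Lie algebras have
non-free subalgebras, whereas Dotsenko and Umirbaev~\cite{DU} have since proved
that, in characteristic zero, all these subalgebras are free.
\end{note}

\begin{thebibliography}{99}
\footnotesize

\bibitem{Cha} F. Chapoton,
{\it Un th\'eor\`eme de Cartier-Milnor-Moore-Quillen pour les big\`ebres
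dendriformes et les alg\`ebres braces},
J. Pure Appl. Algebra {\bf 168} (2002), 1--18.

\bibitem{DU} V. Dotsenko and U. Umirbaev,
{\it An effective criterion for Nielsen-Schreier varieties},
arXiv:2205.05364.

\bibitem{Foi} L. Foissy,
{\it Bidendriform bialgebras, trees, and free quasi-symmetric functions},
J. Pure Appl. Algebra {\bf 209} (2007), 439--459.

\bibitem{Gir} S. Giraudo,
{\it Combinatorial operads from monoids},
J. Algebraic Combin. {\bf 41} (2015), 493--538.

\bibitem{LMZ} Y. Li, Q. Mo, and X. Zhao,
{\it The Freiheitssatz and automorphisms for free brace algebras},
arXiv:1810.00519.

\bibitem{LR} J.-L. Loday and M. Ronco,
{\it Hopf algebra of the planar binary trees},
Adv. Math. {\bf 139} (1998), 293--309.

\bibitem{LV} J.-L. Loday and B. Vallette,
{\it Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{LPR} D. L\'opez, L.-F. Pr\'eville-Ratelle, and M. Ronco,
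{\it Algebraic structures defined on $m$-Dyck paths}, arXiv:1508.01252.

\bibitem{Lot} M. Lothaire,
{\it Combinatorics on words}, Addison-Wesley, 1983.

\bibitem{MM} J. W. Milnor and J. C. Moore,
{\it On the structure of Hopf algebras},
Ann. of Math. {\bf 81} (1965), 211--264.

\bibitem{Mon} S. Montgomery,
{\it Hopf algebras and their actions on rings},
CBMS Regional Conf. Ser. Math. 82, Amer. Math. Soc., 1993.

\bibitem{Nov} J.-C. Novelli,
{\it $m$-dendriform algebras}, arXiv:1406.1616.

\bibitem{NTtri} J.-C. Novelli and J.-Y. Thibon,
{\it Polynomial realizations of some trialgebras},
FPSAC 2006, arXiv:math/0605061.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon,
{\it Hopf algebras of $m$-permutations, $(m+1)$-ary trees, and $m$-parking
functions}, arXiv:1403.5962.

\bibitem{PP} A. Polishchuk and L. Positselski,
{\it Quadratic algebras}, Univ. Lecture Ser. 37, Amer. Math. Soc., 2005.

\bibitem{Ron} M. Ronco,
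{\it Eulerian idempotents and Milnor-Moore theorem for certain
non-cocommutative Hopf algebras}, J. Algebra {\bf 254} (2002), 152--172.

\bibitem{Vo1} V. Vong,
{\it Combinatorial proofs of freeness of some $\mathcal P$-algebras},
DMTCS Proc., FPSAC 2015, 523--534.

\bibitem{Vo2} V. Vong,
{\it On (non-) freeness of some tridendriform algebras},
DMTCS Proc., FPSAC 2016, 1183--1194.

\end{thebibliography}

\end{document}
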